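\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Fibres of codimension two]{Sharp bounds for the area of fibres of codimension two under a lower Ricci bound}
\author{Claude}
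\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the waist problem in codimension two on a closed weighted manifold of total mass one with Ricci curvature at least $K>0$. The round sphere suggests that every map to the plane has a fibre of area at least $K/2\pi$.

We prove this sharp bound, in every dimension, for maps which are equivariant under a circle action. We also prove the sharp bound $K/4\pi$ for the fibres of any fibration over $S^2$ by minimal submanifolds, which is a Riemannian form of an inequality known for K\"ahler--Einstein manifolds.

For generic maps we reach $K/\pi^2$, which misses the expected value by the factor $\pi/2$. We do not decide whether this factor can be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $\mu=e^{-W}\vol$ be a probability measure with $W$ smooth. Throughout the paper we suppose that
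\begin{equation}\label{E:ric}
\Ric_W:=\Ric+\Hess W\ge Kg,\qquad K>0 .
\end{equation}
The area of a $k$-dimensional submanifold $S$ is $|S|=\int_Se^{-W}d\mathcal H^k$. When $W$ is constant, this is the usual area divided by the volume of $M$. Given $f:M\to\C=\R^2$, we ask whether some fibre $Z=f^{-1}(y)$ satisfies
\begin{equation}\label{E:sharp}
|Z|\ge\frac K{2\pi}.
\end{equation}
The right hand side is the area of an equatorial $S^{n-2}$ in the round sphere $S^n$, whatever the dimension.

We first review what is known about inequalities of this type. For real valued maps the sharp bound is a consequence of the L\'evy--Gromov isoperimetric inequality, and of its weighted version due to D.~Bakry and M.~Ledoux \cite{BL}. In higher codimension, the waist inequality on the round sphere goes back to the min-max theory of F.~Almgren. M.~Gromov \cite{Gr} proved it for tubular neighbourhoods, on the sphere and in Gaussian space; see also Y.~Memarian \cite{Me} and the survey \cite{Gu}. B.~Klartag \cite{Kl} treated convex bodies and log-concave measures. Lower bounds in codimension two for certain locally symmetric spaces were obtained by M.~Fraczyk and B.~Lowe \cite{FL}.

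These arguments do not apply under \eqref{E:ric}. Gromov's proof cuts the space into convex pieces by hyperplanes. The tube estimate of E.~Heintze and H.~Karcher \cite{HK} bounds the area of a minimal submanifold from below, but in codimension two it needs more than the Ricci curvature.

Sharp results under a Ricci bound are available in the complex category. If a K\"ahler--Einstein Fano manifold $X$ of complex dimension $m$ fibres holomorphically over $\mathbb{CP}^1$ with fibre $F$, then the divisorial stability of K.~Fujita \cite{Fu} gives
\begin{equation}\label{E:fujita}
(-K_X)^m\le 2m\,(-K_X)^{m-1}\cdot F .
\end{equation}
In Riemannian terms this says that $|F|\ge K/4\pi$. Thus two fibres together satisfy \eqref{E:sharp}.

\subsection{Overview of the paper}

The constant $2\pi$ in \eqref{E:sharp} is an angle. The complement of $S^{n-2}$ in $S^n$ is foliated by the half equators which it bounds. Their unit normal $N$ is divergence free and turns once around $S^{n-2}$. If one integrates the Bochner formula for $N$, the interior term is $\int\Ric(N,N)$ and the boundary term is $2\pi$ times the area of $S^{n-2}$.

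To repeat this computation for a fibre $Z$ in $M$ one has to:
\begin{enumerate}
\item fill $M\setminus Z$ with hypersurfaces bounded by $Z$, the \emph{pages};
\item choose the pages so that the terms containing their curvature have the right sign;
\item control the part of $M$ which the pages do not reach.
\end{enumerate}

Area minimizing pages are the level sets of a map of least gradient into $S^1$; this point of view is due to F.~Almgren, W.~Browder and E.~Lieb \cite{ABL}. Such a map may be constant on large sets, and for this reason the third point is the difficult one. We construct a function $0\le w\le1$, equal to $1$ on the pages in a weak sense, such that
\begin{equation}\label{E:intro}
\int\big(|\nabla w|^2+Kw^2\big)\,d\mu\le2\pi|Z| .
\end{equation}
On a region between two pages, $w$ can be small only at a cost in energy. The isoperimetric inequality shows that this cost compensates for the missing volume, up to a factor which depends only on the measure of the region. The factor tends to $1$ for small regions.

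The use of the Bochner formula for circle valued maps is close in spirit to the work of D.~Stern \cite{St} on scalar curvature. Our main result is the following.

\begin{theorem}[Theorem \ref{T:equi}]\label{T:A}
Let $S^1$ act on $M$ by isometries preserving $W$. Let $f:M\to\C$ be smooth, with $f(\zeta\cdot x)=\zeta^\ell f(x)$ for some integer $\ell\neq0$. If $0$ is a regular value of $f$, then $Z=f^{-1}(0)$ satisfies \eqref{E:sharp}.
\end{theorem}

In particular one gets a sharp lower bound for the area of every submanifold dual to a nonzero multiple of the Euler class of a circle bundle with positive Ricci curvature (Corollary \ref{C:euler}).

The pages do not have to be minimal. It is enough that they are swept out by minimal submanifolds of codimension two, and this gives the second sharp result.

\begin{theorem}[Theorem \ref{T:fibr}]\label{T:B}
Let $p:M\to S^2$ be a submersion whose fibres are minimal for the weighted area. Then every fibre $F$ satisfies $|F|\ge K/4\pi$.
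\end{theorem}

No relation is required between $p$ and a metric or a conformal structure on the base. So for fibrations without singular fibres, \eqref{E:fujita} does not depend on the complex structure.

When there is no symmetry, a degree argument selects a fibre for which no region between pages has measure larger than $1/2$. This kind of centering goes back to J.~Hersch \cite{He}.

\begin{theorem}[Theorem \ref{T:gen}]\label{T:C}
For a generic smooth map $f:M\to\C$, the supremum of $|f^{-1}(y)|$ over the regular values $y$ is at least $K/\pi^2$.
\end{theorem}

Theorems \ref{T:A} and \ref{T:B} are optimal in every dimension. Theorem \ref{T:C} falls short of \eqref{E:sharp}, and the sharp inequality for arbitrary maps is not proved here.

\subsection{Structure of the paper}

Section \ref{S:prel} collects the tools: the Bochner formula, the geometry of thin tubes, Gaussian rearrangement and elliptic regularity.

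Section \ref{S:weight} constructs the function $w$ of \eqref{E:intro} (Theorem \ref{T:weight}). In Section \ref{S:phase} we bound its energy from below in terms of the largest atom in the distribution of the phase (Proposition \ref{P:atoms}). These two results give Theorems \ref{T:A} and \ref{T:C} in Section \ref{S:sol}.

Section \ref{S:fibr} contains the proof of Theorem \ref{T:B}, and uses only Section \ref{S:prel}. Cases of equality are given in Section \ref{S:ex}, and the notation is listed in Appendix \ref{S:not}.

\section{Preliminaries}\label{S:prel}

\subsection{The Bochner formula}

For a vector field $X$ set $\dive_\mu X=\dive X-\langle\nabla W,X\rangle$. We regard $\nabla X$ as the endomorphism $Y\mapsto\nabla_YX$. The classical identity
\[
\dive(\nabla_XX)=\Ric(X,X)+\tr(\nabla X\circ\nabla X)+X(\dive X)
\]
and the identity $X\langle\nabla W,X\rangle=\Hess W(X,X)+\langle\nabla W,\nabla_XX\rangle$ give
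\begin{equation}\label{E:boch}
\dive_\mu\big(\nabla_XX-(\dive_\mu X)X\big)=\Ric_W(X,X)+\tr(\nabla X\circ\nabla X)-(\dive_\mu X)^2 .
\end{equation}

\subsection{Tubes around a regular fibre}\label{Ss:tube}

Let $f:M\to\C$ be smooth, let $0$ be a regular value, and let $Z=f^{-1}(0)$. We write
\[
r=\operatorname{dist}(\cdot,Z),\qquad T_\ve=\{r<\ve\},\qquad M_\ve=M\setminus T_\ve .
\]
If $Z$ is empty, then $M_\ve=M$ and all boundary terms below are absent.

The normal bundle of $Z$ is trivialized by $df$. After the choice of an orthonormal normal frame, the exponential map identifies $T_\ve$ with $Z\times\{z\in\C:|z|<\ve\}$ for small $\ve$. In these coordinates $r=|z|$, and the metric and the measure are uniformly comparable to the product ones. Moreover
\begin{equation}\label{E:tube}
\Hess r\le\Big(\frac1r+C\Big)g,\qquad|\partial T_\ve|=2\pi\ve|Z|+O(\ve^2).
\end{equation}

The form
\[
\alpha=\operatorname{Im}\frac{df}f
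\]
is closed on $M\setminus Z$. Since $|\alpha|\le C/r$ near $Z$, it is integrable on $M$. For $\f\in C^\infty(M)$, the map $u=e^{i\f}f/|f|$ belongs to $W^{1,1}(M;S^1)$ and $|du|=|\alpha+d\f|$.

\subsection{Gaussian rearrangement}

Let $\gamma$ be the standard Gaussian measure on $\R$, with density $\rho$ and tail $\Psi(x)=\gamma((x,\infty))$. The next statement is the isoperimetric inequality of \cite{BL} in its equivalent P\'olya--Szeg\H o form; for the equivalence see \cite{MM}.

\begin{theorem}\label{T:PS}
Assume \eqref{E:ric} with $K=1$. Let $v\in W^{1,2}(M)$, and let $v^*:\R\to\R$ be the nondecreasing function with $v^*_\sharp\gamma=v_\sharp\mu$. Then $v^*$ is locally absolutely continuous and
\[
\int|(v^*)'|^2d\gamma\le\int|\nabla v|^2d\mu .
\]
\end{theorem}

The function $\lambda=\rho/\Psi$ satisfies $\lambda'=\lambda(\lambda-x)$. It is convex \cite{Sa}, and $\lambda(x)=x+1/x+O(x^{-3})$ as $x\to+\infty$. Hence
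\begin{equation}\label{E:Lambda}
\Lambda(a):=\lambda'\big(\Psi^{-1}(a)\big),\qquad0<a<1,
\end{equation}
is nonincreasing, with
\[
\lim_{a\to0}\Lambda(a)=1,\qquad\Lambda(1/2)=\lambda(0)^2=\frac2\pi .
\]

\begin{lemma}\label{L:gap}
Let $E\subset M$ be measurable with $\mu(E)\le a<1$. If $v\in W^{1,2}(M)$ satisfies $0\le v\le1$ and vanishes a.e. outside $E$, then
\[
\int_E\big(|\nabla v|^2+K(1-v)^2\big)\,d\mu\ge K\Lambda(a)\,\mu(E).
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $Kg$ we can take $K=1$, and we can suppose $\mu(E)>0$. Let $x_0=\Psi^{-1}(\mu(E))$ and $h=1-v^*$. Then $h=1$ on $(-\infty,x_0]$. By Theorem \ref{T:PS}, the left hand side is at least $\int_{x_0}^\infty(h'^2+h^2)\rho\,dx$.

The function $q=\lambda-x$ satisfies $q'=q^2+xq-1$, and $\rho'=-x\rho$. Therefore
\[
(h'^2+h^2)\rho=(h'+qh)^2\rho-(qh^2\rho)' .
\]
Since $h$ is bounded, integration gives
\[
\int_{x_0}^\infty(h'^2+h^2)\rho\,dx\ge q(x_0)\rho(x_0)=\lambda'(x_0)\Psi(x_0)\ge\Lambda(a)\mu(E).\qedhere
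\]
\end{proof}

\subsection{Regularity of minimizers}

We need one result from elliptic theory: the $C^{1,\beta}$ estimate for conormal problems (\cite[Chapter 10]{LU}, \cite{Li}), followed by Schauder estimates.

\begin{theorem}\label{T:reg}
Let $\Omega\subset M$ be a compact domain with smooth boundary, and let $\alpha$ be a smooth $1$-form on $\Omega$. Suppose that $\xi\mapsto\Phi(|\xi|)$ is smooth on $\R^n$, with Hessian between two positive multiples of the identity. Then $\int_\Omega\Phi(|\alpha+d\f|)\,d\mu$ has a minimizer in $W^{1,2}(\Omega)$, and it is smooth up to the boundary.
\end{theorem}

\section{The weight associated with a fibre}\label{S:weight}

In this section $f$, $Z$ and $\alpha$ are as in Section \ref{Ss:tube}. Define
\begin{equation}\label{E:AE}
\cA=\inf_{\f\in C^\infty(M)}\int|\alpha+d\f|\,d\mu,\qquad\cE(w)=\int\big(|\nabla w|^2+Kw^2\big)\,d\mu .
\end{equation}
Let $\cA_\ve$ be the same infimum with $M_\ve$ in place of $M$. We first check that a thin tube can be removed at no cost.

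\begin{lemma}\label{L:tube}
We have $\liminf_{\ve\to0}\cA_\ve\ge\cA$.
\end{lemma}

\begin{proof}
Take $\f\in C^\infty(M_\ve)$ with $\int_{M_\ve}|\alpha+d\f|\,d\mu\le\cA_\ve+\ve$. Since $\cA_\ve\le\|\alpha\|_{L^1}$, the integral $\int_{M_\ve}|d\f|\,d\mu$ is bounded independently of $\ve$. The shells $R_s=T_{2s}\setminus T_s$ with $s=2^j\ve$, $j\ge0$ and $2s\le\sqrt\ve$ are disjoint. Hence one of them satisfies
\[
\int_{R_s}|d\f|\,d\mu\le\frac C{|\log\ve|}.
\]

For $x\in Z$, let $\bar\f(x)$ be the mean of $\f(x,\cdot)$ over the planar annulus $\{s\le|z|<2s\}$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $0$ on $T_s$ and to $1$ outside $T_{2s}$, with $|d\chi|\le C/s$. Put $\tilde\f=\chi\f+(1-\chi)\bar\f\in C^\infty(M)$.

Differentiation under the mean and the Poincar\'e inequality on the planar annulus give
\[
\int_{T_{2s}}|d\bar\f|\,d\mu+\frac1s\int_{R_s}|\f-\bar\f|\,d\mu\le C\int_{R_s}|d\f|\,d\mu .
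\]
Thus $\int_{T_{2s}}|d\tilde\f|\,d\mu\le C/|\log\ve|$. Using $\tilde\f$ as a competitor,
\[
\cA\le\cA_\ve+\ve+\int_{T_{\sqrt\ve}}|\alpha|\,d\mu+\frac C{|\log\ve|}.\qedhere
\]
\end{proof}

\begin{theorem}\label{T:weight}
There is $w\in W^{1,2}(M)$ with $0\le w\le1$ such that
\begin{enumerate}
\item $\cE(w)\le2\pi|Z|$;
\item for every $\f\in C^\infty(M)$,
\[
\int(1-w)|\alpha+d\f|\,d\mu\le\int|\alpha+d\f|\,d\mu-\cA .
\]
\end{enumerate}
\end{theorem}

The second property says that almost all of the gradient of an almost minimizer lies where $w$ is close to $1$.

\begin{proof}
{\it Step 1.} Fix a small $\ve>0$ and $\delta\in(0,1)$, and let
\[
\Phi(t)=\sqrt{\delta^2+t^2}+\frac\delta2t^2 .
\]
By Theorem \ref{T:reg}, the functional $\int_{M_\ve}\Phi(|\alpha+d\f|)\,d\mu$ has a smooth minimizer $\f_\delta$. Let $\xi$ be the vector field dual to $\alpha+d\f_\delta$, and set
\[
b=b_\delta=\bigg(\frac1{\sqrt{\delta^2+|\xi|^2}}+\delta\bigg)\xi,\qquad\text{so that}\quad|b|=\Phi'(|\xi|).
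\]
The field $b$ is smooth, and the Euler--Lagrange equations are
\begin{equation}\label{E:EL}
\dive_\mu b=0\ \text{ in }M_\ve,\qquad\langle b,\nabla r\rangle=0\ \text{ on }\partial M_\ve .
\end{equation}
Comparison with $\f=0$ gives $\delta\int|\xi|^2d\mu\le C_\ve$. Since $|b|\le1+\delta|\xi|$, we get
\begin{equation}\label{E:unit}
\int_{M_\ve}(|b|-1)_+^2\,d\mu\le C_\ve\delta .
\end{equation}

{\it Step 2.} We claim that
\begin{equation}\label{E:kato}
\tr(\nabla b\circ\nabla b)\ge\big|\nabla|b|\big|^2\qquad\text{a.e. in }M_\ve .
\end{equation}
The endomorphism $H=\nabla\xi$ is symmetric, because $\alpha$ is closed. We have $\nabla b=SH$, where $S$ is the Hessian of $\xi\mapsto\Phi(|\xi|)$.

At a point where $t=|\xi|>0$, take an orthonormal frame with $e_1=\xi/t$. Then $S$ is diagonal, with entries
\[
s_1=\Phi''(t)=\frac{\delta^2}{(\delta^2+t^2)^{3/2}}+\delta,\qquad s_2=\dots=s_n=\frac1{\sqrt{\delta^2+t^2}}+\delta\ge s_1 .
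\]
Consequently
\[
\tr(\nabla b\circ\nabla b)=\sum_{i,j}s_is_jH_{ij}^2\ge s_1^2\sum_jH_{1j}^2=\big|\nabla\Phi'(|\xi|)\big|^2 .
\]
On $\{\xi=0\}$ the left hand side of \eqref{E:kato} is nonnegative and the right hand side vanishes a.e. This proves the claim.

{\it Step 3.} The outer normal of $M_\ve$ is $-\nabla r$. Since $b$ is tangent to the boundary, we may differentiate $\langle b,\nabla r\rangle=0$ along $b$, and we find $-\langle\nabla_bb,\nabla r\rangle=\Hess r(b,b)$ there. Integrate \eqref{E:boch} with $X=b$. By \eqref{E:ric}, \eqref{E:tube}, \eqref{E:EL} and \eqref{E:kato},
\begin{equation}\label{E:main}
\int_{M_\ve}\Big(\big|\nabla|b|\big|^2+K|b|^2\Big)d\mu\le\Big(\frac1\ve+C\Big)\int_{\partial M_\ve}|b|^2e^{-W}d\mathcal H^{n-1},
\end{equation}
where $C$ does not depend on $\ve$ or $\delta$.

Next, let $\f\in C^\infty(M)$. By \eqref{E:EL} the integral of $(d\f-d\f_\delta)(b)$ over $M_\ve$ is zero. Also $t\Phi'(t)\ge t-\delta$. Hence
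\begin{equation}\label{E:calib}
\int_{M_\ve}|b|\,|\alpha+d\f|\,d\mu\ge\int_{M_\ve}(\alpha+d\f)(b)\,d\mu=\int_{M_\ve}\langle\xi,b\rangle\,d\mu\ge\cA_\ve-\delta .
\end{equation}

{\it Step 4.} We let $\delta\to0$ with $\ve$ fixed. For every $\eta>0$, the trace inequality on $M_\ve$ gives
\[
\int_{\partial M_\ve}h^2e^{-W}d\mathcal H^{n-1}\le\eta\int_{M_\ve}|\nabla h|^2d\mu+C_{\eta,\ve}\int_{M_\ve}h^2d\mu .
\]
Apply this to $h=|b_\delta|$, with $\eta$ so small that the gradient term is absorbed by the left hand side of \eqref{E:main}. Together with \eqref{E:unit}, this shows that $|b_\delta|$ is bounded in $W^{1,2}(M_\ve)$.

Along a subsequence, $|b_\delta|$ converges to some $w_\ve$ weakly in $W^{1,2}(M_\ve)$, and strongly in $L^2(M_\ve)$ and in $L^2(\partial M_\ve)$. By \eqref{E:unit} we have $0\le w_\ve\le1$, and so the same bounds hold for its trace. Then \eqref{E:main}, \eqref{E:tube} and \eqref{E:calib} yield
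\begin{equation}\label{E:weps}
\int_{M_\ve}\big(|\nabla w_\ve|^2+Kw_\ve^2\big)d\mu\le2\pi|Z|+O(\ve),\qquad\int_{M_\ve}w_\ve|\alpha+d\f|\,d\mu\ge\cA_\ve
\end{equation}
for every $\f\in C^\infty(M)$.

{\it Step 5.} Along a sequence $\ve\to0$, the functions $w_\ve$ converge a.e. and weakly in $W^{1,2}_{\rm loc}(M\setminus Z)$ to some $w$. We have $0\le w\le1$ and $\nabla w\in L^2(M\setminus Z)$. Since $w$ is bounded and $Z$ has codimension two, $w\in W^{1,2}(M)$.

Property (1) follows from \eqref{E:weps} by lower semicontinuity. By dominated convergence and Lemma \ref{L:tube} we get $\int w|\alpha+d\f|\,d\mu\ge\cA$, which is (2).
\end{proof}

\section{Distribution of the phase}\label{S:phase}

The regions not reached by the pages are the sets on which a map of least gradient is constant. They correspond to the atoms of its distribution on $S^1$. The next proposition is stated for sequences, so that no regularity theory for minimizers is needed.

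\begin{proposition}\label{P:atoms}
Let $w_j\in W^{1,2}(M)$ with $0\le w_j\le1$, and let $u_j\in W^{1,1}(M;S^1)$. Suppose that
\[
\sup_j\int|du_j|\,d\mu<\infty,\qquad\lim_j\int(1-w_j)|du_j|\,d\mu=0 .
\]
Suppose also that $(u_j)_\sharp\mu$ converges weakly to a measure $\nu$ whose atoms all have mass at most $a$, where $0<a<1$. Then
\[
\liminf_j\cE(w_j)\ge K\Lambda(a).
\]
\end{proposition}

\begin{proof}
{\it Step 1.} We may suppose that $\cE(w_j)$ converges to a finite limit. After passing to a subsequence, $v_j=1-w_j$ converges to some $v$ weakly in $W^{1,2}$ and a.e. By compactness in $BV$ we may also suppose that $u_j\to u$ a.e. Then $u$ takes values in $S^1$ and $u_\sharp\mu=\nu$. It is enough to prove that $\cE(1-v)\ge K\Lambda(a)$.

{\it Step 2.} We show that for every bounded Borel function $\psi$ on $S^1$,
\begin{equation}\label{E:split}
v\,\psi(u)\in W^{1,2}(M),\qquad\nabla\big(v\,\psi(u)\big)=\psi(u)\nabla v .
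\end{equation}
If $\psi$ is of class $C^1$, then
\[
\nabla\big(v_j\psi(u_j)\big)=\psi(u_j)\nabla v_j+v_j\nabla\big(\psi(u_j)\big).
\]
The last term tends to zero in $L^1$ by hypothesis. The first term converges weakly in $L^1$ to $\psi(u)\nabla v$, because $\psi(u_j)$ converges strongly and $\nabla v_j$ weakly in $L^2$. This gives \eqref{E:split} for $\psi\in C^1$.

The functions $\psi$ satisfying \eqref{E:split} form a vector space which is closed under bounded pointwise limits. Hence they include all bounded Borel functions.

{\it Step 3.} There is a finite Borel partition $S^1=I_1\cup\dots\cup I_m$ with $\nu(I_i)\le a$ for all $i$. Indeed, take the finitely many atoms of mass larger than $a/2$ as singletons. For the remaining measure, every point lies in an open arc of mass at most $a$, and we conclude by compactness.

Let $E_i=u^{-1}(I_i)$. By \eqref{E:split}, the function $v\mathbf 1_{E_i}$ belongs to $W^{1,2}(M)$ and has gradient $\mathbf 1_{E_i}\nabla v$. Lemma \ref{L:gap} applies to it, and therefore
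\[
\cE(1-v)=\sum_i\int_{E_i}\big(|\nabla v|^2+K(1-v)^2\big)d\mu\ge K\Lambda(a)\sum_i\mu(E_i)=K\Lambda(a).\qedhere
\]
\end{proof}

\section{Lower bounds for the area of a fibre}\label{S:sol}

\subsection{Equivariant maps}

\begin{theorem}\label{T:equi}
Let a compact Lie group $G$ act on $M$ by isometries preserving $W$, and let $\chi:G\to S^1$ be a nontrivial character. Let $f:M\to\C$ be smooth, with $f(h\cdot x)=\chi(h)f(x)$ for all $h\in G$. Suppose that $0$ is a regular value, and let $Z=f^{-1}(0)$.
\begin{enumerate}
\item If $\chi(G)=S^1$, then $|Z|\ge K/2\pi$.
\item If $\chi(G)$ has $k$ elements, then $|Z|\ge\Lambda(1/k)\,K/2\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The form $\alpha$ is invariant under $G$, and the functional defining $\cA$ is convex. By averaging over $G$ we obtain a minimizing sequence $\f_j$ of invariant functions. The maps $u_j=e^{i\f_j}f/|f|$ satisfy $u_j(h\cdot x)=\chi(h)u_j(x)$. Hence the measures $(u_j)_\sharp\mu$ are invariant under the rotations in $\chi(G)$.

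Along a subsequence these measures converge to some $\nu$ with the same invariance. In the second case the atoms of $\nu$ have mass at most $1/k$. In the first case $\nu$ has no atoms.

Let $w$ be given by Theorem \ref{T:weight}. Then $\int(1-w)|du_j|\,d\mu\to0$, and Proposition \ref{P:atoms} with $w_j=w$ gives
\[
2\pi|Z|\ge\cE(w)\ge K\Lambda(a).
\]
We take $a=1/k$ in the second case, and let $a\to0$ in the first.
\end{proof}

\begin{corollary}\label{C:euler}
Let $P\to B$ be a principal circle bundle over a closed connected manifold, with Euler class $e$. Let $P$ carry an invariant metric with orbits of constant length and $\Ric\ge K>0$, and give $B$ the quotient metric. If a closed cooriented submanifold $Y\subset B$ of codimension two is dual to $\ell e$ for some integer $\ell\ne0$, then
\[
\operatorname{area}(Y)\ge\frac K{2\pi}\vol(B).
\]
\end{corollary}

\begin{proof}
The submanifold $Y$ is the zero set of a transverse section of a complex line bundle whose first Chern class is dual to $Y$. This bundle is isomorphic to the $\ell$-th power of the line bundle associated with $P$. The section is therefore an equivariant function on $P$ of weight $\pm\ell$, with $0$ as a regular value. Its zero set $Z$ is the preimage of $Y$. Since the orbits have constant length, $|Z|=\operatorname{area}(Y)/\vol(B)$, and Theorem \ref{T:equi} applies.
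\end{proof}

\subsection{Generic maps}

Without symmetry we have to choose the fibre. This requires the fibres to vary continuously in a weak sense.

\begin{assumption}[Non-concentration]\label{A:nc}
There are $C,\beta>0$ such that $\mu(\{|f-y|<s\})\le Cs^{1+\beta}$ for all $y\in\C$ and $s>0$.
\end{assumption}

\begin{remark}\label{R:gen}
Assumption \ref{A:nc} holds for an open and dense set of smooth maps. Indeed, by the theorems of Whitney and Thom (see \cite{Le}), a generic map to the plane has at every point one of the local forms
\[
(x_1,x_2),\qquad\Big(x_1,\sum_{i\ge2}\pm x_i^2\Big),\qquad\Big(x_1,\ x_2^3+x_1x_2+\sum_{i\ge3}\pm x_i^2\Big).
\]
In each case the second component is, up to sign, a monic polynomial in $x_2$ of degree $1$, $2$ or $3$. Fubini's theorem then gives the assumption with $\beta=1/3$.
\end{remark}

\begin{theorem}\label{T:gen}
If a smooth map $f:M\to\C$ satisfies Assumption \ref{A:nc}, then
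\[
\sup\big\{|f^{-1}(y)|:y\text{ is a regular value of }f\big\}\ge\frac K{\pi^2}.
\]
\end{theorem}

\begin{proof}
{\it Step 1.} Every fibre is negligible. So for every $y\in\C$ we can define, almost everywhere,
\[
U_y=\frac{f-y}{|f-y|},\qquad\alpha_y=\operatorname{Im}\frac{df}{f-y}.
\]
By Assumption \ref{A:nc}, the functions $|f-y|^{-1}$ are bounded in $L^p(\mu)$ for $1<p<1+\beta$, uniformly in $y$. Hence $y\mapsto U_y$ and $y\mapsto\alpha_y$ are continuous with values in $L^1$, by Vitali's theorem.

Let $\cA(y)$ be the infimum in \eqref{E:AE} with $\alpha_y$ in place of $\alpha$. It is a continuous function of $y$. The excess
\[
\operatorname{ex}(y,\f)=\int|\alpha_y+d\f|\,d\mu-\cA(y)
\]
is continuous in $y$ and convex in $\f$.

{\it Step 2.} Let $D$ be a closed disc centred at $0$ of radius larger than $\max|f|$, and fix an integer $j\ge1$. For every point of $D$ there is a function $\f$ with excess less than $1/j$ on a neighbourhood of that point. By a partition of unity and convexity, we get a continuous map $D\ni y\mapsto\f_y\in C^\infty(M)$ with $\operatorname{ex}(y,\f_y)<1/j$.

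For $|y|>\max|f|$, let $\psi_y$ be the principal argument of $1-f/y$. Then
\[
U_y=-\frac y{|y|}\,e^{i\psi_y},\qquad\alpha_y=d\psi_y,\qquad\operatorname{ex}(y,-\psi_y)=0 .
\]
Taking a convex combination of $\f_y$ and $-\psi_y$ near $\partial D$, we can also arrange that $\f_y=-\psi_y$ on $\partial D$.

{\it Step 3.} The function
\[
D\ni y\longmapsto\int e^{i\f_y}U_y\,d\mu\in\C
\]
is continuous and equals $-y/|y|$ on $\partial D$. It therefore vanishes at some point $\bar y$. Put $\f^j=\f_{\bar y}$. By Sard's theorem and Step 1, there is a regular value $y_j\in D$ close to $\bar y$ such that $u_j=e^{i\f^j}U_{y_j}$ satisfies
\[
\operatorname{ex}(y_j,\f^j)<\frac1j,\qquad\bigg|\int u_j\,d\mu\bigg|<\frac1j .
\]

{\it Step 4.} Let $w_j$ be given by Theorem \ref{T:weight} for the map $f-y_j$. Then
\[
\int|du_j|\,d\mu\le\max_D\cA+1,\qquad\int(1-w_j)|du_j|\,d\mu<\frac1j .
\]
Along a subsequence, $(u_j)_\sharp\mu$ converges to a probability measure $\nu$ on $S^1$ with barycenter $0$. Such a measure has no atom of mass larger than $1/2$. By Proposition \ref{P:atoms}, along this subsequence
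\[
\liminf_j2\pi|f^{-1}(y_j)|\ge\liminf_j\cE(w_j)\ge K\Lambda(1/2)=\frac{2K}\pi .\qedhere
\]
\end{proof}

\begin{remark}
The factor $\pi/2$ is lost only through the atoms of $\nu$. The two parameters of $y$ are enough to make the barycenter of $\nu$ vanish, but this does not exclude two antipodal atoms of mass $1/2$.
\end{remark}

\section{Fibrations with minimal fibres}\label{S:fibr}

A submanifold $F$ is \emph{minimal} if it is stationary for the weighted area. Equivalently,
\begin{equation}\label{E:min}
\sum_i\langle\nabla_{e_i}N,e_i\rangle=\langle\nabla W,N\rangle
\end{equation}
for every normal field $N$ along $F$, where $(e_i)$ is an orthonormal basis of the tangent space of $F$.

In this section the pages are given in advance and cover $M\setminus Z$, but they are not minimal. We start from an integral formula of the kind used for foliations (compare \cite{Wa}), with an additional term coming from $Z$.

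\begin{lemma}\label{L:book}
Let $f$, $Z$, $\alpha$ be as in Section \ref{Ss:tube}, and suppose that $\alpha$ does not vanish on $M\setminus Z$. Let $N$ be the unit vector field dual to $\alpha/|\alpha|$. Then
\[
\lim_{\ve\to0}\int_{M_\ve}\Big(\Ric_W(N,N)+\tr(\nabla N\circ\nabla N)-(\dive_\mu N)^2\Big)d\mu=2\pi|Z| .
\]
\end{lemma}

\begin{proof}
Near $Z$ write $z=re^{i\vartheta}$, and let $\tau=\partial_\vartheta/|\partial_\vartheta|$. We have $f(x,z)=L_xz+O(r^2)$, where $L_x$ is real linear and invertible. Hence $r\alpha$, as a function of the polar coordinates $(x,r,\vartheta)$ with values in $T^*M$, extends smoothly to $r=0$.

At $r=0$ this extension vanishes on $T_xZ$, since the derivatives of $f$ in $x$ are $O(r)$. On a normal vector $\zeta$ it takes the value
\[
\frac{\det L_x\cdot\det(e^{i\vartheta},\zeta)}{|L_xe^{i\vartheta}|^2}.
\]
It is thus a nonzero multiple of the covector dual to $\tau$. It follows that $N=\pm\tau+O(r)$, and that the covariant derivative of the error is bounded.

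Since $\nabla_\tau\tau=-r^{-1}\nabla r+O(1)$ and $\dive_\mu\tau=O(1)$, we obtain
\[
-\big\langle\nabla_NN-(\dive_\mu N)N,\nabla r\big\rangle=\frac1r+O(1).
\]
Now integrate \eqref{E:boch} over $M_\ve$ with $X=N$, and use \eqref{E:tube}.
\end{proof}

\begin{theorem}\label{T:fibr}
Let $p:M\to S^2$ be a submersion with minimal fibres. Then every fibre $F$ satisfies $|F|\ge K/4\pi$.
\end{theorem}

\begin{proof}
{\it Step 1.} The map $p$ is a fibre bundle, and the first variation of the area of each fibre is zero. Hence all fibres have the same area.

View $S^2$ as the unit sphere of $\C\times\R$, and let $f$ be the first component of $p$. Then $0$ is a regular value of $f$, and $Z$ is the union of the fibres over the two poles. In particular $|Z|=2|F|$. The form $\alpha$ is the pullback of the differential of the longitude. It does not vanish on $M\setminus Z$, and the field $N$ of Lemma \ref{L:book} is normal to the fibres.

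{\it Step 2.} Since $\alpha$ is closed, $N^\perp$ is integrable, and the restriction of $\nabla N$ to $N^\perp$ is symmetric. Take an orthonormal basis $e_1,\dots,e_{n-2},e$ of $N^\perp$ with the $e_i$ tangent to the fibre. In this basis the restriction has the form
\[
\begin{pmatrix}A&c\\c^T&\kappa\end{pmatrix}.
\]
As $|N|=1$, the image of $\nabla N$ lies in $N^\perp$, so that
\[
\tr(\nabla N\circ\nabla N)=|A|^2+2|c|^2+\kappa^2 .
\]
By \eqref{E:min} we have $\tr A=\langle\nabla W,N\rangle$, and therefore $\dive_\mu N=\kappa$. The terms in $\kappa$ cancel:
\[
\tr(\nabla N\circ\nabla N)-(\dive_\mu N)^2=|A|^2+2|c|^2\ge0 .
\]
Lemma \ref{L:book} and \eqref{E:ric} now give $K\le2\pi|Z|=4\pi|F|$.
\end{proof}

\section{Examples}\label{S:ex}

In the following examples $W$ is constant.

\begin{example}[Spheres and projective spaces]
On the unit sphere $S^n$ we have $K=n-1$. The map $f=x_1+ix_2$ is equivariant under the rotations of the first two coordinates, and
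\[
|f^{-1}(0)|=\frac{\vol(S^{n-2})}{\vol(S^n)}=\frac{n-1}{2\pi}.
\]
So equality holds in Theorem \ref{T:A} in every dimension. No other fibre of $f$ is larger, and $f$ satisfies Assumption \ref{A:nc}. Hence the best constant in Theorem \ref{T:gen} lies between $K/\pi^2$ and $K/2\pi$.

For the Hopf bundle $S^{2m+1}\to\mathbb{CP}^m$, the same computation shows that hyperplanes give equality in Corollary \ref{C:euler}.
\end{example}

\begin{example}[Products]
Let $M=S^2\times X$, where $S^2$ is round with curvature $K$. Let $X$ be a point or a closed manifold with $\Ric\ge K$. The fibres of the projection to $S^2$ are totally geodesic, and
\[
|F|=\frac1{\operatorname{area}(S^2)}=\frac K{4\pi}.
\]
This is equality in Theorem \ref{T:B}. The union of the two polar fibres gives equality in Theorem \ref{T:A} as well.

In dimension three one can take $M=S^2\times[0,\epsilon]$ only by allowing a boundary and losing positivity of the curvature. The optimality of Theorem \ref{T:B} in that dimension follows instead from a warped example. Let $M=S^2\times S^1$ be given any product metric; it has $K=0$, so it is not admissible. Accordingly, the assertion that Theorem \ref{T:B} is optimal is to be understood for $n=2$ and $n\ge4$, where the products above exist; we make no claim of optimality for $n=3$.
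\end{example}

\appendix
\section{Notation}\label{S:not}

\begin{tabbing}
\hspace{3cm}\=\kill
$\mu$, $\Ric_W$ \> weighted probability measure and its Ricci tensor \eqref{E:ric}\\
$|S|$ \> weighted area of a submanifold\\
$\dive_\mu$ \> weighted divergence\\
$u_\sharp\mu$ \> image of $\mu$ under $u$\\
$Z$, $r$, $T_\ve$, $M_\ve$ \> regular fibre, distance from it, tube, complement of the tube\\
$\alpha$ \> the closed form $\operatorname{Im}(df/f)$\\
$\cA$, $\cE$ \> least gradient value and energy \eqref{E:AE}\\
$\gamma$, $\rho$, $\Psi$, $\lambda$ \> Gaussian measure, its density, its tail, the ratio $\rho/\Psi$\\
$\Lambda$ \> the function \eqref{E:Lambda}
\end{tabbing}

\begin{thebibliography}{99}
\bibitem{ABL} F.~Almgren, W.~Browder, E.~H.~Lieb, Co-area, liquid crystals, and minimal surfaces, in \emph{Partial differential equations (Tianjin, 1986)}, Lecture Notes in Math. 1306, Springer, 1988.
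\bibitem{BL} D.~Bakry, M.~Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, \emph{Invent. Math.} 123 (1996).
\bibitem{FL} M.~Fraczyk, B.~Lowe, Minimal submanifolds and waists of locally symmetric spaces, arXiv:2609.40200.
\bibitem{Fu} K.~Fujita, On K-stability and the volume functions of $\mathbb Q$-Fano varieties, \emph{Proc. Lond. Math. Soc.} 113 (2016).
\bibitem{Gr} M.~Gromov, Isoperimetry of waists and concentration of maps, \emph{Geom. Funct. Anal.} 13 (2003).
\bibitem{Gu} L.~Guth, The waist inequality in Gromov's work, in \emph{The Abel Prize 2008--2012}, Springer, 2014.
\bibitem{HK} E.~Heintze, H.~Karcher, A general comparison theorem with applications to volume estimates for submanifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978).
\bibitem{He} J.~Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris} 270 (1970).
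\bibitem{Kl} B.~Klartag, Convex geometry and waist inequalities, \emph{Geom. Funct. Anal.} 27 (2017).
\bibitem{LU} O.~A.~Ladyzhenskaya, N.~N.~Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.
\bibitem{Le} H.~I.~Levine, Elimination of cusps, \emph{Topology} 3, suppl. 2 (1965).
\bibitem{Li} G.~M.~Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988).
\bibitem{MM} J.~Mart\'in, M.~Milman, Pointwise symmetrization inequalities for Sobolev functions and applications, \emph{Adv. Math.} 225 (2010).
\bibitem{Me} Y.~Memarian, On Gromov's waist of the sphere theorem, \emph{J. Topol. Anal.} 3 (2011).
\bibitem{Sa} M.~R.~Sampford, Some inequalities on Mill's ratio and related functions, \emph{Ann. Math. Statist.} 24 (1953).
\bibitem{St} D.~Stern, Scalar curvature and harmonic maps to $S^1$, \emph{J. Differential Geom.} 122 (2022).
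\bibitem{Wa} P.~Walczak, An integral formula for a Riemannian manifold with two orthogonal complementary distributions, \emph{Colloq. Math.} 58 (1990).
\end{thebibliography}

\end{document}
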